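\documentclass[paper=a4,english]{scrartcl}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,amsthm,slashed}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Div}{div}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\Smooth}[1]{{|#1|}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Flat coordinates, gravitinos, and the super conformal action}
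\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jost, Keßler, and Tolksdorf showed that the action of the two-dimensional non-linear super symmetric sigma model, with its metric and gravitino, is a Berezin integral over a super Riemann surface.
We give a short proof of this theorem for arbitrary families, embeddings, and targets.
The proof takes place in flat super conformal coordinates, where the gravitino is, up to sign, the differential of the odd coordinate along the embedded surface.
The same coordinates give a short proof that metric and gravitino determine the super Riemann surface.
\end{abstract}

\addsec{Introduction}
Consider a closed surface \(\Smooth{M}\) with a metric \(g\), a spinor bundle \(S\), and a gravitino \(\chi\), that is, a one-form with values in \(S\).
The matter fields of the non-linear super symmetric sigma model are a map \(\varphi\) from \(\Smooth{M}\) to a Riemannian manifold \(N\), a section \(\psi\) of \(S^\vee\otimes\varphi^*TN\), and a section \(F\) of \(\varphi^*TN\).
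Its action goes back to \citet{DZ} and \citet{BdVH}.
In an orthonormal frame \(f_a\) it reads
\begin{multline}\label{AF}\tag{\textasteriskcentered}
	A(\varphi,g,\psi,\chi,F)=\int_{\Smooth{M}}\Bigl(\|d\varphi\|^2+\la\psi,\Dirac\psi\ra-\la F,F\ra
	+2\la\psi(\gamma^a\gamma^b\chi_a),f_b\varphi\ra\\
	+\frac12 g_S(\chi_a,\gamma^b\gamma^a\chi_b)\la\psi,\psi\ra
	+\frac16\varepsilon^{\alpha\beta}\varepsilon^{\gamma\delta}\la R(\psi_\alpha,\psi_\gamma)\psi_\delta,\psi_\beta\ra\Bigr)\,dvol_g.
\end{multline}
The main theorem of \citet{JKT} identifies~\eqref{AF} with the energy of a single map \(\Phi\colon M\to N\) from a super Riemann surface, for every embedding \(i\colon\Smooth{M}\to M\) of an underlying even manifold.
Our purpose is to prove this theorem, Theorem~\ref{thm:AF} below, by a computation that is short enough to be printed in full.

The original proof adapts frames and coordinates to the embedding.
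In this Wess--Zumino gauge one solves the integrability conditions for all coefficients of the frame, computes its Berezinian, and expands the integrand.
These long computations are carried out in \citet{K}.
A shorter route, known in physics as the ectoplasm or rheonomic method, obtains component actions by restricting a closed differential form to the even submanifold; see \citet{GGKS} and, closest to our setting, \citet{CG}.
There the gravitino belongs to a curved super frame, and closedness is established from the torsion constraints and Bianchi identities of super gravity.

We borrow the idea of restricting a closed form, but do not need the curved geometry.
A super Riemann surface is locally flat, and in flat coordinates \((z,\theta)\) the embedding is a graph \(\theta=\xi(z,\bar z)\).
If this graph is left as it is, the coframe of the metric is \(dz+\xi\,d\xi\) and the gravitino is \(-d\xi\).
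All gravitino terms of~\eqref{AF} then come from the chain rule.
No Wess--Zumino gauge, connection on \(M\), or torsion constraint enters, and the only Berezinian to be computed is that of a triangular matrix.
The flat closed form itself is not new.
It is the product of the holomorphic construction of \citet{RSV} with its conjugate, and it appears in \citet[Equation~(3.30)]{KSST} in a study of vertex operators.

The first section fixes conventions.
The second section proves the integration formula and computes metric and gravitino in flat coordinates.
It closes with a short proof of the reconstruction theorem of \citet{JKT}, which is not needed in the rest of the paper.
The third section proves the main theorem.

\section{Super Geometry}
All super manifolds are families over a base super manifold \(B\), and all vector fields, differential forms, and integrals are taken along the fibers; see \citet{DM}.
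Holomorphic means smooth and holomorphic along the fibers.
Functions and tensors are complexified, and conjugation preserves the order of factors.

An \emph{underlying even manifold} of a family \(M\) of dimension \(2|2\) is an embedding \(i\colon\Smooth{M}\to M\) of a family of dimension \(2|0\) which is the identity on topological spaces.
If \((x^1,x^2,\eta^3,\eta^4)\) are coordinates on \(M\), then the \(i^\#x^a\) are coordinates on \(\Smooth{M}\), again written \(x^a\).
The functions \(i^\#\eta^\alpha\) need not vanish.
They lie in the ideal \(\cI\subset\cO_{\Smooth{M}}\) generated by the odd functions of \(B\), which is locally nilpotent.
For a function \(h\) with fiberwise compact support in an oriented chart, the Berezin integral is
\begin{equation}\label{eq:Berezin}
	\int_M h\,[dx^1dx^2d\eta^3d\eta^4]=\int_{\Smooth{M}}(\partial_{\eta^3}\partial_{\eta^4}h)\,dx^1\wedge dx^2.
\end{equation}

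Differential forms have a degree and a parity, and each contributes its own sign when two forms are exchanged.
The operator \(d\) is even, and \(dh=dx^a\,\partial_{x^a}h+d\eta^\alpha\,\partial_{\eta^\alpha}h\).
Thus an odd coordinate satisfies \(\eta\,d\eta=-d\eta\,\eta\), and no power of \(d\eta\) vanishes.
Vector fields act on forms by the Lie derivative.

Let \(N\) be a super manifold with an even Riemannian metric \(\la\cdot,\cdot\ra\), and let \(\Phi\colon M\to N\) be a map.
We write \(V\Phi\) for \(T\Phi(V)\), and \(\nabla\) for pullbacks of the Levi-Civita connection \citep[see][]{G}.
This connection is metric and torsion free.
With graded commutators, the latter property and our sign convention for the curvature are
\begin{equation}\label{eq:LC}
	\nabla_VW\Phi-(-1)^{|V||W|}\nabla_WV\Phi=[V,W]\Phi,\qquad
	R(V\Phi,W\Phi)=\nabla_{[V,W]}-[\nabla_V,\nabla_W].
\end{equation}
We will often use that \(\la X,X\ra=0\) for odd \(X\).

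\section{Super Riemann surfaces}
\begin{defn}
	A complex super manifold \(M\) of dimension \(1|1\) with a holomorphic distribution \(\cD\) of rank \(0|1\) is called a \emph{super Riemann surface} if \(\frac12[\cdot,\cdot]\) identifies \(\cD\otimes_\bbC\cD\) with \(TM/\cD\).
\end{defn}
Locally there are \emph{flat coordinates} \(z=x^1+\ic x^2\), \(\theta=\eta^3+\ic\eta^4\), in which \(\cD\) is spanned by \(D=\partial_\theta+\theta\partial_z\) \citep[Lemma~1.2]{LR}.
Indeed, in any holomorphic chart \((w,\theta)\) it is spanned by some \(\partial_\theta+(h_0(w)+\theta h_1(w))\partial_w\) with \(h_1\) invertible, and one may take \(z=z_0-\theta h_0z_0'\), where \(z_0(w)\) is a primitive of \((h_1+h_0h_0')^{-1}\).
Put \(\varpi=dz+\theta\,d\theta\) and \(\nu=[dx^1dx^2d\eta^3d\eta^4]\), and split \(d=\partial+\bar\partial\) by type.
Then
\begin{equation}\label{eq:flat}
	D^2=\partial_z,\qquad[D,\bar D]=0,\qquad\partial h=\varpi\,\partial_zh+d\theta\,Dh,\qquad d\varpi=d\theta\wedge d\theta.
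\end{equation}

The \emph{\(G\)-frames} of \citet{GN} are the frames
\begin{equation}\label{eq:Gframe}
	F_z=A^2\partial_z+CD,\qquad F_+=AD,
\end{equation}
where \(A\) is an even invertible and \(C\) an odd smooth function.
We put \(F_-=\overline{F_+}\) and define real frames by \(F_z=\frac12(F_1-\ic F_2)\) and \(F_+=\frac12(F_3-\ic F_4)\).
Latin indices run over \(1,2\) and Greek indices over \(3,4\).
With \(\varepsilon^{34}=\varepsilon_{34}=1\), every bilinear expression \(T\) satisfies
\begin{equation}\label{eq:traces}
	\delta^{ab}T_{ab}=2(T_{z\bar z}+T_{\bar zz}),\qquad
	\varepsilon^{\alpha\beta}T_{\alpha\beta}=-2\ic\,(T_{+-}-T_{-+}).
\end{equation}
The real matrix of~\eqref{eq:Gframe} is block triangular, with even and odd blocks of determinants \((A\bar A)^2\) and \(A\bar A\).
The flat frame is unipotent with respect to the coordinate frame.
Hence the volume element of a \(G\)-frame is
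\begin{equation}\label{eq:vol}
	[F^1F^2F^3F^4]=(A\bar A)^{-1}\nu.
\end{equation}

\begin{prop}\label{prop:Integration}
	Let \(b\) be an even section of \(\Ber T^\vee M\), written \(b=L\nu\) in flat coordinates.
	The local forms
	\begin{equation}\label{eq:Omega}
		\Omega_b=\bar\varpi\wedge\varpi\,\bar DDL-\bar\varpi\wedge d\theta\,\bar DL+d\bar\theta\wedge\varpi\,DL+d\bar\theta\wedge d\theta\,L
	\end{equation}
	define a closed two-form on \(M\).
	If \(M\) is fiberwise compact, then \(\int_Mb=\int_{\Smooth{M}}i^*\Omega_b\) for every underlying even manifold.
\end{prop}
\begin{proof}
	We have \(\Omega_b=\bar\varpi\wedge\bar Dv+d\bar\theta\wedge v\), where \(v=\varpi\,DL+d\theta\,L\).
	Inserting the definitions of \(\varpi\) and \(D\) gives
	\[
		v=dz\,\partial_\theta L+\partial(\theta L),\qquad
		\Omega_b=d\bar z\wedge\partial_{\bar\theta}v+\bar\partial(\bar\theta v).
	\]
	From \(\partial_\theta^2=0\) we get \(\partial v=0\).
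	From \(\partial_{\bar\theta}^2=0\) we get \(d\bar z\wedge\bar\partial h=0\) for \(h=\partial_{\bar\theta}(\theta L)\).
	Therefore
	\begin{equation}\label{eq:exact}
		\Omega_b=d\bar z\wedge dz\,\partial_{\bar\theta}\partial_\theta L+d(\bar\theta v-d\bar z\,h).
	\end{equation}
	The first summand involves neither \(\theta\) nor \(\bar\theta\), so \(\Omega_b\) is closed.

	The frame of a second flat chart is a \(G\)-frame, with \(D'=AD\).
	By~\eqref{eq:vol} we have \(L'=A\bar AL\).
	Moreover \(\varpi'\) is a multiple of \(\varpi\), and \(d\theta'\equiv A^{-1}d\theta\) modulo \(\varpi\).
	The two versions of~\eqref{eq:Omega} thus differ by a closed form
	\[
		\omega=\bar\varpi\wedge\varpi\,h_0+\bar\varpi\wedge d\theta\,h_1+d\bar\theta\wedge\varpi\,h_2.
	\]
	Modulo \(\varpi\) and \(\bar\varpi\) we have \(d\omega\equiv(d\bar\theta)^2\wedge d\theta\,h_1-d\bar\theta\wedge(d\theta)^2h_2\), so \(h_1=h_2=0\).
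	Then \(d\omega\equiv(d\bar\theta)^2\wedge\varpi\,h_0\) modulo \(\bar\varpi\), so \(\omega=0\).

	As \(\Omega_b\) is additive in \(b\), a partition of unity reduces the last claim to sections supported in one chart.
	There it follows from~\eqref{eq:exact}, Stokes' theorem on \(\Smooth{M}\), and~\eqref{eq:Berezin}, because \(d\bar z\wedge dz=2\ic\,dx^1\wedge dx^2\) and \(\partial_{\eta^3}\partial_{\eta^4}=2\ic\,\partial_{\bar\theta}\partial_\theta\).
\end{proof}

A \emph{\(\mathrm{U}(1)\)-structure} is a covering of \(M\) by \(G\)-frames which are related on overlaps by \((F_z,F_+)\mapsto(U^2F_z,UF_+)\) with \(U\bar U=1\).
It amounts to a Hermitian metric on \(\cD\) and a complex complement of \(\cD\), so it always exists.
Fix such a structure and an underlying even manifold.
The map \(T\Smooth{M}\to i^*(TM/\cD)\) induced by \(Ti\) is an isomorphism, since it is one modulo \(\cI\).

\begin{defn}[\citealp{JKT}]\label{defn:gravitino}
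	The \emph{spinor bundle} is \(S=i^*\cD\), with odd frame \(s_\alpha=i^*F_\alpha\) and bilinear form \(g_S(s_\alpha,s_\beta)=\varepsilon_{\alpha\beta}\).
	The decomposition
	\[
		i^*F_a=Ti(f_a)+\chi_a,\qquad\chi_a\in S,
	\]
	defines a frame \(f_a\) of \(T\Smooth{M}\).
	The \emph{metric} \(g\) makes this frame orthonormal, and the \emph{gravitino} is given by \(\chi(f_a)=\chi_a\).
\end{defn}
We use the complex frames \(s_\pm=i^*F_\pm\) and \(f=\frac12(f_1-\ic f_2)\), so that \(s_+\otimes s_+=f\) under \(S\otimes_\bbC S=T\Smooth{M}\).
Let \((e,\bar e)\) be the coframe dual to \((f,\bar f)\); then \(\bar e\wedge e=2\ic\,dvol_g\).
Clifford multiplication is given by
\begin{equation}\label{eq:gamma}
	\gamma(f)s_-=-\ic s_+,\qquad\gamma(\bar f)s_+=\ic s_-,\qquad\gamma(f)s_+=\gamma(\bar f)s_-=0,
\end{equation}
and \(\gamma^a=\gamma(f_a)\).
Finally, let the odd function \(\kappa\) be the coefficient of \(s_+\) in \(\chi(\bar f)\).

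\begin{lemma}\label{lemma:flat}
	For the flat frame put \(\xi=i^\#\theta\) and \(p=f\xi\).
	Then
	\begin{equation}\label{eq:chain}
		e=i^*\varpi=dz+\xi\,d\xi,\qquad d\xi=e\,p-\bar e\,\kappa,\qquad Ti(f)=\partial_z+pD-\bar\kappa\bar D.
	\end{equation}
	Passing to the frame~\eqref{eq:Gframe} has the following effect, where \(a=i^\#A\):
	\begin{equation}\label{eq:weights}
		s_+\mapsto as_+,\qquad f\mapsto a^2f,\qquad e\mapsto a^{-2}e,\qquad\kappa\mapsto\bar a^2a^{-1}\kappa.
	\end{equation}
\end{lemma}
\begin{proof}
	By~\eqref{eq:flat}, an even vector field \(V\) on \(\Smooth{M}\) satisfies
	\[
		Ti(V)=(i^*\varpi)(V)\,\partial_z+(i^*\bar\varpi)(V)\,\partial_{\bar z}+(V\xi)D+(V\bar\xi)\bar D.
	\]
	Hence \(e=i^*\varpi\) and \(\chi=-d\xi\,s_+-d\bar\xi\,s_-\), which gives~\eqref{eq:chain}.
	For the frame~\eqref{eq:Gframe}, Definition~\ref{defn:gravitino} replaces \(\bar f\) by \(\bar a^2\bar f\) and \(\chi(\bar f)\) by \(\bar a^2\chi(\bar f)+(i^\#\bar C)s_-\).
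\end{proof}

This is all that Section~\ref{sec:AF} requires.
Before turning to the action we show that~\eqref{eq:chain} can also be read backwards.
A Weyl transformation rescales \(g\).
A super Weyl transformation \(\chi\mapsto\chi+\gamma(\cdot)t\), for a spinor \(t\), changes the complex linear part of \(\chi\) arbitrarily and fixes \(\kappa\).
Up to these transformations, the triple \((g,S,\chi)\) therefore amounts to a complex structure, a square root \(S\) of \(T\Smooth{M}\), and the antilinear part of \(\chi\).
These data attach \(f\), \(e\), and \(\kappa\) to every complex frame \(s=s_+\) of \(S\), subject to~\eqref{eq:weights}.

\begin{thm}[\citealp{JKT}]\label{thm:Reconstruction}
	Let \(\Smooth{M}\) be an oriented family of dimension \(2|0\) with metric \(g\), spinor bundle \(S\), and gravitino \(\chi\).
	Up to Weyl and super Weyl transformations these data are induced by an embedding \(i\colon\Smooth{M}\to M\) as an underlying even manifold of a super Riemann surface.
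	Any two such super Riemann surfaces are related by a unique isomorphism which respects the embeddings and is the identity on \(S\).
\end{thm}
The proof uses two familiar ideas: Beltrami equations can be solved order by order in the nilpotents \citep[compare][]{CR}, and the gravitino perturbs the Cauchy--Riemann operator \citep[compare][]{W}.
\begin{proof}
	By Lemma~\ref{lemma:flat}, a solution is locally the same as a frame \(s\) of \(S\) together with an embedding \(j=(z,\xi)\) as an underlying even manifold of an open set \(W\subset\bbC^{1|1}\times B\), such that \(e=dz+\xi\,d\xi\) and \(\kappa=-\bar f\xi\).
	We show that such charts exist, and that two of them over the same open set are uniquely isomorphic.
	The isomorphisms then satisfy the cocycle condition, and both claims follow by gluing.

	\emph{Existence.}
	A smooth family of conformal structures on an ordinary surface has local isothermal coordinates that depend smoothly on the parameters \citep{N}.
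	Apply this modulo \(\cI\) and lift the coordinate to a function \(w\) on \(\Smooth{M}\).
	There is then a local frame \(s_0\) with \(\bar f_0=\partial_{\bar w}-\mu\partial_w\) and \(\mu\in\cI\).
	The function \(\kappa_0\) is odd and so lies in \(\cI\) as well.
	Cut off \(\mu\) and \(\kappa_0\) away from the given point, so that they have compact support in the \(w\)-plane.
	Let \(T\) be convolution with \(1/(\pi w)\), a right inverse of \(\partial_{\bar w}\), and consider the equations
	\[
		z=w+T(\mu\,\partial_wz+\xi\kappa_0\sigma),\qquad
		\xi=T(\mu\,\partial_w\xi-\kappa_0\sigma),
	\]
	where \(\sigma\) is the square root of \(f_0z+\xi f_0\xi\) congruent to \(1\) modulo \(\cI\).
	Iterate them, starting from \((w,0)\).
	Arguments that agree modulo \(\cI^k\) give right-hand sides that agree modulo \(\cI^{k+1}\), so a solution is reached in finitely many steps.
	It satisfies \(\bar f_0\xi=-\kappa_0\sigma\) and \(dz+\xi\,d\xi=\sigma^2e_0\).
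	By~\eqref{eq:weights} it is a chart near the given point, with frame \(s=\sigma^{-1}s_0\).

	\emph{Holomorphic functions.}
	Define \(c\) by \(de=2c\,e\wedge\bar e\), and consider the following system for two functions \((u,\lambda)\) on \(\Smooth{M}\):
	\begin{equation}\label{eq:CR}
		\bar fu+\kappa\lambda=0,\qquad\bar f\lambda-c\lambda+\kappa\,fu=0.
	\end{equation}
	Under \(s\mapsto as\) we have \(c\mapsto\bar a^2(c+a^{-1}\bar fa)\).
	Hence the system does not depend on the frame, provided that \(\lambda\mapsto a\lambda\).
	In a chart \(de=d\xi\wedge d\xi\), so \(c=\kappa p\).
	To a function \(h=h_0(z,\bar z)+\theta h_1(z,\bar z)\) on \(W\) assign the pair
	\[
		r(h)=(j^\#h,\,j^\#Dh)=(h_0+\xi h_1,\;h_1+\xi\,\partial_zh_0).
	\]
	The map \(r\) is bijective, being the identity plus a nilpotent operator.
	With \(k=\partial_{\bar z}h\) we have \(dh=\varpi\,\partial_zh+d\theta\,Dh+d\bar z\,k\), and likewise for \(Dh\).
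	So for \((u,\lambda)=r(h)\) the left-hand sides of~\eqref{eq:CR} are
	\[
		(\bar f\bar z)\,j^\#k\qquad\text{and}\qquad(\bar f\bar z)\,j^\#Dk+\kappa\,(f\bar z)\,j^\#k.
	\]
	Since \(\bar f\bar z\equiv1\) modulo \(\cI\), they both vanish exactly if \(r(k)=0\).
	Thus \(r\) identifies the holomorphic functions on \(W\) with the solutions of~\eqref{eq:CR}.

	\emph{Uniqueness.}
	Let \(j'=(z',\xi')\) be a second chart with frame \(s'\), and write \(s=as'\).
	The coordinate functions of \(W'\) give solutions of~\eqref{eq:CR}, which in the frame \(s\) are \((z',a\xi')\) and \((\xi',a)\).
	They equal \(r(Z)\) and \(r(\Theta)\) for unique holomorphic functions \(Z\) and \(\Theta\).
	An isomorphism of the required kind must have these components, so the only candidate is \(\tau=(Z,\Theta)\colon W\to W'\).
	It satisfies \(\tau\circ j=j'\) and
	\[
		\tau^*\varpi=\varpi\,\bigl((D\Theta)^2+DK\bigr)+d\theta\,K,\qquad K=DZ-\Theta D\Theta.
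	\]
	By construction \(j^\#K=0\).
	Pulling back along \(j\) and using \(e'=a^2e\) gives \(j^\#DK=0\).
	Hence \(K=0\), so \(\tau\) preserves \(\cD\).
	It is the identity on \(S\) because \(j^\#D\Theta=a\).
	By uniqueness, exchanging the two charts yields its inverse.
\end{proof}

\section{The action functional}\label{sec:AF}
Let \(M\) be a fiberwise compact family of super Riemann surfaces with a \(\mathrm{U}(1)\)-structure.
The action and the \(\cD\)-Laplacian of a map \(\Phi\colon M\to N\) are
\begin{align*}
	A(M,\Phi)&=\frac12\int_M\varepsilon^{\alpha\beta}\la F_\alpha\Phi,F_\beta\Phi\ra\,[F^1F^2F^3F^4],\\
	\Delta^\cD\Phi&=\varepsilon^{\alpha\beta}\bigl(\nabla_{F_\alpha}F_\beta\Phi+(\Div F_\alpha)F_\beta\Phi\bigr),
\end{align*}
where the divergence refers to \([F^1F^2F^3F^4]\).

\begin{defn}[\citealp{JKT}]
	The \emph{component fields} of \(\Phi\) along \(i\colon\Smooth{M}\to M\) are \(\varphi=\Phi\circ i\), the linear map \(\psi\colon S\to\varphi^*TN\) with \(\psi(s_\alpha)=\psi_\alpha=i^*F_\alpha\Phi\), and \(F=\frac12i^*\Delta^\cD\Phi\).
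\end{defn}
The pairing and the Dirac operator in~\eqref{AF} are
\[
	\la\psi,\psi'\ra=\varepsilon^{\alpha\beta}\la\psi_\alpha,\psi'_\beta\ra,\qquad
	(\Dirac\psi)(s)=(\nabla_{f_a}\psi)(\gamma^as),
\]
where \(S\) carries the lift of the Levi-Civita connection of \(g\).

\begin{thm}[\citealp{JKT}]\label{thm:AF}
	For every fiberwise compact family \(M\) of super Riemann surfaces, every \(\mathrm{U}(1)\)-structure, every underlying even manifold, and every map \(\Phi\) to a Riemannian super manifold \(N\),
	\[
		A(M,\Phi)=A(\varphi,g,\psi,\chi,F).
	\]
\end{thm}
\begin{rem}
	The original statement writes the mixed term as \(2\la\chi_a\gamma^b\gamma^a\partial_{x^b}\varphi,\psi\ra\), with the Clifford matrices on the right.
	It leaves the sign conventions for \(\gamma\), the spinor pairings, and \(R\) implicit.
	With ours, the coefficients come out as printed there.
	For the opposite curvature convention to~\eqref{eq:LC}, the last term of~\eqref{AF} changes its sign.
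\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:AF}]
	We rewrite~\eqref{AF} in complex frames, replace the given frame by a flat one, and apply Proposition~\ref{prop:Integration}.

	\emph{Step 1: complex notation.}
	Put \(\zeta=\kappa\psi_+\) and \(\bar\zeta=\bar\kappa\psi_-\), and abbreviate \(R_{\alpha\gamma\delta\beta}=\la R(\psi_\alpha,\psi_\gamma)\psi_\delta,\psi_\beta\ra\).
	We claim that the integrand of~\eqref{AF} is \(4\ell\,dvol_g=-2\ic\,\ell\,\bar e\wedge e\), where
	\begin{equation}\label{eq:ell}
	\begin{split}
		\ell={}&\la f\varphi,\bar f\varphi\ra-\la\psi_+,\nabla_{\bar f}\psi_+\ra-\la\psi_-,\nabla_f\psi_-\ra-\tfrac14\la F,F\ra\\
		&+2\la\zeta,f\varphi\ra+2\la\bar\zeta,\bar f\varphi\ra+2\la\zeta,\bar\zeta\ra-\tfrac12R_{--++}.
	\end{split}
	\end{equation}
	This holds term by term, by~\eqref{eq:traces} and~\eqref{eq:gamma}.
	For the Dirac term we have \((\Dirac\psi)(s_-)=-2\ic(\nabla_{\bar f}\psi)(s_+)\) and its conjugate.
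	The spin connection drops out, because it preserves the lines spanned by \(s_\pm\) and \(\la\psi_\pm,\psi_\pm\ra=0\).
	The mixed term follows from
	\[
		\gamma^a\gamma^b\chi_a\otimes f_b=4(\kappa s_+\otimes f+\bar\kappa s_-\otimes\bar f).
	\]
	As \(g_S(s_+,s_-)=\ic/2\), this identity also gives \(g_S(\chi_a,\gamma^b\gamma^a\chi_b)=-4\ic\kappa\bar\kappa\).
	Together with \(\la\psi,\psi\ra=-4\ic\la\psi_+,\psi_-\ra\) and \(\la\zeta,\bar\zeta\ra=-\kappa\bar\kappa\la\psi_+,\psi_-\ra\) it yields the term quadratic in \(\chi\).
	Finally, \(R_{\alpha\gamma\delta\beta}\) is symmetric in its first two and in its last two indices, since the \(\psi_\alpha\) are odd.
	The first Bianchi identity of \(N\) thus gives \(R_{++--}=-2R_{+-+-}=R_{--++}\), and the curvature term is
	\(-\frac46(R_{++--}-2R_{+-+-}+R_{--++})=-2R_{--++}\).

	\emph{Step 2: reduction to the flat frame.}
	In a flat chart put
	\[
		\Psi_+=D\Phi,\qquad\Psi_-=\bar D\Phi,\qquad P=\partial_z\Phi,\qquad H=\nabla_D\Psi_-,\qquad L=\la\Psi_+,\Psi_-\ra.
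	\]
	By~\eqref{eq:LC} and~\eqref{eq:flat},
	\begin{equation}\label{eq:rules}
		\nabla_D\Psi_+=P,\qquad\nabla_{\bar D}\Psi_-=\bar P,\qquad\nabla_{\bar D}\Psi_+=-H,\qquad\nabla_{\bar D}P=\nabla_{\partial_z}\Psi_-.
	\end{equation}
	Let the given frame be~\eqref{eq:Gframe}.
	By~\eqref{eq:traces} and~\eqref{eq:vol}, the integrand of \(A(M,\Phi)\) is \(-2\ic\,b\) with \(b=L\nu\).
	The field \(D\) preserves \(\nu\), so \(\Div F_+=A\bar A\,D(\bar A^{-1})=-A\bar A^{-1}D\bar A\).
	It follows that
	\[
		\nabla_{F_+}F_-\Phi+(\Div F_+)F_-\Phi=A\bar AH,
	\]
	and the conjugate expression equals \(-A\bar AH\).
	Therefore \(F=-2\ic\,a\bar a\,i^*H\).
	Now~\eqref{eq:weights} shows that each term of~\eqref{eq:ell} is \((a\bar a)^2\) times its value in the flat frame.
	Derivatives of \(a\) do not contribute, again because \(\la\psi_\pm,\psi_\pm\ra=0\).
	So \(\ell\,\bar e\wedge e\) is the same for all \(G\)-frames.
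	By Proposition~\ref{prop:Integration} it only remains to prove, in the flat frame, that
	\begin{equation}\label{eq:pointwise}
		i^*\Omega_b=\ell\,\bar e\wedge e.
	\end{equation}

	\emph{Step 3: the chain rule.}
	By~\eqref{eq:LC} we have \(\nabla_{\bar D}H=-\nabla_{\bar D}^2\Psi_+=-\nabla_{\partial_{\bar z}}\Psi_++\frac12R(\Psi_-,\Psi_-)\Psi_+\).
	As in the sigma model without gravitino \citep[compare][]{DF}, the rules~\eqref{eq:rules} give
	\begin{align*}
		DL&=\la P,\Psi_-\ra-\la\Psi_+,H\ra,\qquad\qquad\bar DL=-\la\Psi_+,\bar P\ra-\la\Psi_-,H\ra,\\
		\bar DDL&=\la P,\bar P\ra+\la H,H\ra-\la\Psi_+,\nabla_{\partial_{\bar z}}\Psi_+\ra-\la\Psi_-,\nabla_{\partial_z}\Psi_-\ra
		-\tfrac12\la R(\Psi_-,\Psi_-)\Psi_+,\Psi_+\ra.
	\end{align*}
	From now on all fields are restricted along \(i\).
	Inserting~\eqref{eq:chain} into~\eqref{eq:Omega}, we find that the coefficient of \(\bar e\wedge e\) in \(i^*\Omega_b\) is
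	\begin{equation}\label{eq:pullback}
	\begin{split}
		&\bar DDL-p\,\bar DL+\bar p\,DL+(\bar pp-\bar\kappa\kappa)L\\
		&\quad=\la P+p\psi_+,\bar P+\bar p\psi_-\ra-\la\zeta,\bar\zeta\ra+\la H,H\ra-\tfrac12R_{--++}\\
		&\qquad-\la\psi_+,\nabla_{\partial_{\bar z}}\Psi_+-\bar pH\ra-\la\psi_-,\nabla_{\partial_z}\Psi_-+pH\ra.
	\end{split}
	\end{equation}
	On the other hand, the formula for \(Ti(f)\) in~\eqref{eq:chain} and its conjugate say that
	\begin{align*}
		P+p\psi_+&=f\varphi+\bar\zeta,&\nabla_{\partial_z}\Psi_-+pH&=\nabla_f\psi_-+\bar\kappa\bar P,\\
		\bar P+\bar p\psi_-&=\bar f\varphi+\zeta,&\nabla_{\partial_{\bar z}}\Psi_+-\bar pH&=\nabla_{\bar f}\psi_++\kappa P.
	\end{align*}
	Since \(\la\zeta,\psi_+\ra=0\), we have \(-\la\psi_+,\kappa P\ra=\la\zeta,P\ra=\la\zeta,f\varphi+\bar\zeta\ra\), and likewise for the conjugate.
	Moreover \(\la H,H\ra=-\frac14\la F,F\ra\).
	Hence~\eqref{eq:pullback} equals
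	\begin{multline*}
		\la f\varphi+\bar\zeta,\bar f\varphi+\zeta\ra-\la\zeta,\bar\zeta\ra
		+\la\zeta,f\varphi+\bar\zeta\ra+\la\bar\zeta,\bar f\varphi+\zeta\ra\\
		-\la\psi_+,\nabla_{\bar f}\psi_+\ra-\la\psi_-,\nabla_f\psi_-\ra-\tfrac14\la F,F\ra-\tfrac12R_{--++},
	\end{multline*}
	which is \(\ell\).
	This proves~\eqref{eq:pointwise} and the theorem.
\end{proof}

\addsec{Summary}
A Berezin integral over a super Riemann surface is the integral of a closed two-form over any underlying even manifold.
For the energy of a map \(\Phi\), Equation~\eqref{eq:pointwise} shows that this form restricts to the Lagrangian of~\eqref{AF} pointwise, with no further integration by parts.
The form depends neither on the \(\mathrm{U}(1)\)-structure nor on the embedding.
In the interpretation of \citet{JKT}, the first fact is the conformal and super Weyl invariance of~\eqref{AF}, and the second is its super symmetry.

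Both theorems rest on the two equations \(e=dz+\xi\,d\xi\) and \(\kappa=-\bar f\xi\).
Substituting them into the closed form gives the action, and solving them for \(z\) and \(\xi\) gives the super Riemann surface.

\end{document}
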